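\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\fR}{\mathfrak R}
\newcommand{\fM}{\mathfrak M}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sR}{\mathscr R}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Res}{\mathrm{Res}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{proposition-definition}[equation]{Proposition-Definition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[The Greenberg functor and Weil restriction]{A short proof that the Greenberg functor commutes with Weil restriction}
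\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G20; Secondary 11G25, 13F35}
\keywords{Greenberg realization, Weil restriction, Witt vectors}

\begin{abstract}
Bertapelle and Gonz\'alez-Avil\'es showed that the Greenberg functor commutes with Weil restriction. We give a short proof of their theorem, including the existence of all the schemes involved, by presenting Greenberg algebras through explicit relations. The proof also applies to finite free extensions of artinian local rings.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $R$ be a complete discrete valuation ring with maximal ideal $\mm$ and residue field $k$, where $k$ is perfect if $R$ has unequal characteristics, and set $R_n=R/\mm^n$. The Greenberg functor $\Gr_n^R$ \cite{gre} turns an $R_n$-scheme $X$ into a $k$-scheme whose set of rational points is $X(R_n)$. Bertapelle and Gonz\'alez-Avil\'es \cite{bga} defined this functor on arbitrary schemes and, generalizing \cite[Theorem 4.1]{ns}, established the formula
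\[
\Res_{k'/k}\big(\Gr_{ne}^{R'}(Z)\big)=\Gr_n^R\big(\Res_{R'_{ne}/R_n}(Z)\big).
\]
Here $R'/R$ is a finite extension with ramification index $e$ and residue field $k'$, and $Z$ is any admissible $R'_{ne}$-scheme. The existence of both Weil restrictions is part of their result \cite[Theorem 13.3]{bga}. This paper gives a simpler proof of the full statement. See Theorem \ref{main} and Corollary \ref{dvr} below.

The proof in \cite{bga} ends with a formal adjunction argument, which we keep. The work lies in three earlier steps.
\begin{enumerate}
\item[(1)] The Greenberg functor is constructed. This uses Lipman's results on Greenberg algebras \cite[Appendix A]{lip}, localization and nilpotence statements proved by embedding a given algebra in one with surjective Frobenius, and an extension of Greenberg's construction \cite[\S\S3 and 7]{bga}.
\item[(2)] A base change formula for Greenberg algebras is proved \cite[Lemma 5.10]{bga}. In unequal characteristics, $R'/R$ is split into an unramified and a totally ramified extension, which are handled through \cite[Theorem C.5]{lip} and \cite[Lemma 2.7]{ns}, respectively.
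\item[(3)] The two Weil restrictions are shown to exist by adapting the proof of \cite[\S7.6, Theorem 4]{blr}. For the one on the left, $\Gr_{ne}^{R'}(Z)$ is first shown to be admissible, using the change of rings morphism and its affineness \cite[\S9]{bga}.
\end{enumerate}

Our starting point is that, in unequal characteristics, the Greenberg algebra $\sR_n$ of $R_n$ is given on \emph{every} $k$-algebra $A$ by
\begin{equation}\label{intro}
\sR_n(A)=\big(R_n\otimes_{W(k)}W(A)\big)\big/\big(r\otimes V^iw\ :\ i\geq0,\ p^ir=0\big).
\end{equation}
Explicit tensor product formulas were known when $A=A^p$ \cite[Corollary A.2]{lip} and when $n$ is a multiple of the absolute ramification index (see \cite[\S1]{bc}), and Nicaise and Sebag \cite[\S2.2]{ns} observed that such a formula fails in general. We have not found \eqref{intro} in the literature. Its relations involve only the $p^i$-torsion of $R_n$ and the ideals $V^iW(A)$, and both are compatible with the base change in (2). Thus (2) takes a few lines and needs no ramification theory. The algebraic facts in (1) follow just as quickly. A single gluing argument then constructs both the Greenberg functor and $\Res_{R'_{ne}/R_n}(Z)$. The other Weil restriction needs no construction, because the right-hand side of the formula represents it. Hence the change of rings morphism is not needed at all.

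\smallskip

The paper is arranged as follows. Section \ref{pre} fixes the setting and proves two preliminary results. The first is a case of the well-known \'etale base change property of Witt vectors (compare \cite[Appendix C]{lip} and \cite[0, \S1.5]{ill}). The second puts the classical gluing arguments of \cite{gre} and \cite[\S7.6]{blr} in a common form, with the bound on the number of points found in \cite[\S2.7]{bga}. Section \ref{ga} proves \eqref{intro} and the base change formula. The sheaf-theoretic definition of Greenberg algebras used there, and the device of extracting $p$-th roots on an fpqc covering, are due to Lipman. Section \ref{gf} constructs the Greenberg functor from its functor of points, a viewpoint also taken in \cite[\S2]{sta}. Section \ref{wr} contains the theorem. No result on Greenberg algebras, Greenberg functors or Weil restriction is quoted in our proofs.

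\section{Preliminaries}\label{pre}

\subsection{Generalities}\label{gen}
Rings are commutative with $1$. For a scheme $X$ and an algebra $C$ over a ring $B$, we set $X(C)=\Hom_B(\Spec C,X)$.

The letter $\fR$ denotes an artinian local ring with maximal ideal $\fM$ and residue field $k$. It comes with one of the following structures, which is required to induce the identity on residue fields:
\begin{enumerate}
\item[(I)] a homomorphism $k\to\fR$, where $k$ is any field;
\item[(II)] a homomorphism $W(k)\to\fR$, where $k$ is perfect of characteristic $p>0$.
\end{enumerate}
Thus $\fR$ has finite length over $k$ (respectively, $W(k)$).

\begin{definition}\label{ext}
An \emph{extension} $\fR'/\fR$ is a homomorphism $\fR\to\fR'$ of rings of the same type which makes $\fR'$ a free $\fR$-module of finite rank and is compatible with the residue field extension $k\to k'$ (respectively, with $W(k)\to W(k')$). An $\fR'$-scheme is \emph{admissible} relative to $\fR'/\fR$ if each set of at most $[k':k]_{\sep}$ of its points lies in an affine open subscheme.
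\end{definition}

\begin{example}\label{trunc}
Let $R'/R$ be as in the Introduction. Since $R'$ is free over $R$ and $R'_{ne}=R'\otimes_RR_n$, the $R_n$-module $R'_{ne}$ is free of finite rank. In unequal characteristics, the canonical maps $W(k)\to R$ and $W(k')\to R'$ are compatible by the uniqueness of multiplicative representatives \cite[II, \S\S4--5]{ser}, so $R'_{ne}/R_n$ is an extension of type (II). In equal characteristic, the Greenberg functors are defined through coefficient fields and, as is implicit in \cite[Remark 13.4]{bga}, that of $R'$ is understood to contain that of $R$ (see Remark \ref{last}(b)). Then $R'_{ne}/R_n$ is an extension of type (I). In both cases admissibility has the same meaning as in \cite[\S2.7 and end of \S5]{bga}, because $Z$ and $Z\otimes_{R_n}k$ have the same points.
\end{example}

Let $\Lambda$ be a ring. A Zariski sheaf on the category of $\Lambda$-schemes is determined by its restriction to affine schemes, so we mostly work with functors from $\Lambda$-algebras to sets. A subfunctor $G$ of such a functor $H$ is \emph{open} if, for every $z\in H(A)$, there is an open subset $\Omega\subseteq\Spec A$ with the following property: for each $A$-algebra $C$, the image $z_C$ of $z$ lies in $G(C)$ if, and only if, $\Spec C$ maps into $\Omega$. We use the standard criterion \cite[I, \S1]{dg}: $H$ is represented by a $\Lambda$-scheme if it is a sheaf for the coverings of affine schemes by principal open subsets and there is a set of open subfunctors, represented by affine schemes, which together contain all the points of $H$ with values in fields.

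\subsection{Witt vectors}
Let $A$ be an $\mathbb F_p$-algebra. On the ring $W(A)$ of Witt vectors, $V$ shifts the components and $F$ raises them to the $p$-th power. The filtration by the ideals $V^iW(A)$ is separated and complete, and the $i$-th component identifies $V^iW(A)/V^{i+1}W(A)$ with the additive group of $A$. Set $W_n(A)=W(A)/V^nW(A)$ and $[f]=(f,0,0,\dots)$. We need the identities \cite[0, \S1]{ill}
\begin{gather}
V^iF^i=p^i,\qquad (Vx)(Vy)=pV(xy),\label{vf}\\
[f]\,(a_0,a_1,a_2,\dots)=(fa_0,f^pa_1,f^{p^2}a_2,\dots).\label{teich}
\end{gather}
By \eqref{teich}, a large power of $[f]$ clears the denominators of any given element of $W_n(A_f)$, and kills any given element of $W_n(A)$ whose components vanish in $A_f$. Hence
\begin{equation}\label{wloc}
W_n(A)_{[f]}=W_n(A_f).
\end{equation}

\begin{lemma}\label{witt}
Let $k'/k$ be a finite extension of perfect fields of characteristic $p$, let $A$ be a $k$-algebra and set $A'=A\otimes_kk'$. Then the canonical map $W(k')\otimes_{W(k)}W(A)\to W(A')$ is an isomorphism, and $V^iW(A)$ generates the ideal $V^iW(A')$ for every $i$.
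\end{lemma}
\begin{proof}
Choose a $k$-basis $b_1,\dots,b_d$ of $k'$. Frobenius is an automorphism of $k'$ which maps $k$ onto $k$. Thus, for each $i$, the elements $b_j^{p^i}$ also form a $k$-basis of $k'$, and hence an $A$-basis of $A'$. By \eqref{teich}, the map
\[
W(A)^d\to W(A'),\qquad (w_j)\mapsto\textstyle\sum_j[b_j]w_j,
\]
respects the $V$-filtrations and induces on the $i$-th graded pieces the bijection $A^d\to A'$, $(a_j)\mapsto\sum_jb_j^{p^i}a_j$. As the filtrations are separated and complete, it maps $(V^iW(A))^d$ bijectively onto $V^iW(A')$. This gives the second assertion. Taking $i=0$, we see that the $[b_j]$ form a basis of $W(A')$ over $W(A)$ and, by the case $A=k$, of $W(k')$ over $W(k)$. This gives the first.
\end{proof}

\subsection{Representability}

\begin{proposition}\label{rep}
Let $\Lambda$ and $B$ be rings, $L$ a finite $\Lambda$-algebra and $E$ a functor from $\Lambda$-algebras to $B$-algebras. Assume that
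\begin{enumerate}
\item[(i)] as a functor to sets, $E$ is represented by an affine $\Lambda$-scheme;
\item[(ii)] there are surjective ring homomorphisms $E(A)\to A\otimes_\Lambda L$, natural in $A$, with nilpotent kernels;
\item[(iii)] $\Spec E(A_f)\to\Spec E(A)$ is an open immersion for all $A$ and $f\in A$.
\end{enumerate}
Let $\gamma$ bound the number of points of $\Spec(K\otimes_\Lambda L)$ for all fields $K$ over $\Lambda$, and let $Z$ be a $B$-scheme in which each set of at most $\gamma$ points lies in an affine open subscheme. Then the functor $Z^E\colon A\mapsto Z(E(A))$ is represented by a $\Lambda$-scheme.
\end{proposition}
\begin{proof}
By (ii), the topological spaces $\Spec E(A)$ and $\Spec(A\otimes_\Lambda L)$ are naturally identified. Let $\pi$ be the projection from this space to $\Spec A$. It is a closed map, since $L$ is finite. By (iii), $\Spec E(A_f)$ is the open subscheme $\pi^{-1}(D(f))$ of $\Spec E(A)$. Since morphisms to $Z$ can be glued, $Z^E$ is a sheaf. We now check the remaining conditions of Subsection \ref{gen} for the subfunctors $U^E$, where $U$ runs over the affine open subschemes of $Z$.

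Write $U=\Spec B[x_s:s\in S]/(g_t:t\in T)$. Then $U^E$ is the fiber over $0$ of the map $(g_t)\colon\prod_SE\to\prod_TE$. Arbitrary products and fiber products of affine schemes are affine, so $U^E$ is affine by (i).

Next, let $z\colon\Spec E(A)\to Z$ be an element of $Z^E(A)$ and let $C$ be an $A$-algebra. The morphism $\Spec(C\otimes_\Lambda L)\to\Spec(A\otimes_\Lambda L)$ is a base change of $\Spec C\to\Spec A$, so its image is the inverse image under $\pi$ of the image of $\Spec C$. Therefore $z_C$ factors through $U$ if, and only if, the image of $\Spec C$ avoids the closed set $\pi(z^{-1}(Z\setminus U))$. Thus $U^E$ is open in $Z^E$.

Finally, if $K$ is a field, then $\Spec E(K)$ has at most $\gamma$ points, so each element of $Z^E(K)$ lies in some $U^E(K)$.
\end{proof}

\subsection{Weil restriction}
Let $\Lambda'$ be a $\Lambda$-algebra and $Z$ a $\Lambda'$-scheme. The Weil restriction $\Res_{\Lambda'/\Lambda}(Z)$, if it exists, is the $\Lambda$-scheme representing $Y\mapsto\Hom_{\Lambda'}(Y\otimes_\Lambda\Lambda',Z)$. This functor is a Zariski sheaf, so it is enough to represent $A\mapsto Z(A\otimes_\Lambda\Lambda')$.

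\begin{corollary}\label{res}
If $Z$ is admissible relative to an extension $\fR'/\fR$, then $\Res_{\fR'/\fR}(Z)$ exists.
\end{corollary}
\begin{proof}
In Proposition \ref{rep}, take $\Lambda=\fR$, $B=L=\fR'$ and $E(A)=A\otimes_\fR\fR'$. Condition (i) holds because $\fR'$ is free of finite rank, and (ii) and (iii) are clear. A field $K$ over $\fR$ is an extension of $k$, and $\Spec(K\otimes_\fR\fR')$ has the same points as $\Spec(K\otimes_kk')$. Hence we may take $\gamma=[k':k]_{\sep}$.
\end{proof}

\section{Greenberg algebras}\label{ga}

The \emph{Greenberg algebra} of $\fR$ is a functor $\sR$ from $k$-algebras to $\fR$-algebras, defined as follows (see \cite[Appendix A]{lip} and \cite[\S3]{bga}). In case (I), $\sR(A)=\fR\otimes_kA$. In case (II), $\sR$ is the fpqc sheaf associated to the presheaf
\[
P(A)=\fR\otimes_{W(k)}W(A).
\]

To compute this sheaf, let $M$ be any $W(k)$-module and let $J_M(A)$ be the subgroup of $M\otimes_{W(k)}W(A)$ generated by the elements
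\begin{equation}\label{rel}
r\otimes V^iw\qquad(i\geq0,\ \ r\in M,\ \ p^ir=0,\ \ w\in W(A)).
\end{equation}
It is a $W(A)$-submodule, and $J(A)=J_\fR(A)$ is an ideal of $P(A)$.

\begin{proposition}\label{pres}
In case (II), $\sR(A)=P(A)/J(A)$ for every $k$-algebra $A$. A decomposition of $W(k)$-modules $\fR\simeq\bigoplus_jW_{n_j}(k)$ induces $W(A)$-linear isomorphisms $\sR(A)\simeq\bigoplus_jW_{n_j}(A)$ which are natural in $A$.
\end{proposition}
\begin{proof}
If $M=W_n(k)=W(k)/(p^n)$, then the quotient $(M\otimes_{W(k)}W(A))/J_M(A)$ is
\[
W(A)\Big/\sum_{i=0}^np^{n-i}V^iW(A)=W_n(A),
\]
because $p^{n-i}V^i=V^nF^{n-i}$. The formation of this quotient commutes with finite direct sums in $M$, and $\fR$ is a finite direct sum of modules $W_{n_j}(k)$. Thus $P(A)/J(A)\simeq\bigoplus_jW_{n_j}(A)$. In particular, $P/J$ is represented by an affine space and is therefore an fpqc sheaf.

It remains to check that each generator \eqref{rel} of $J(A)$ vanishes on an fpqc covering. Write $w=(w_0,w_1,\dots)$ and set
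\[
C=A[u_0,u_1,\dots]/(u_0^{p^i}-w_0,\,u_1^{p^i}-w_1,\dots).
\]
This is a free $A$-module with a basis containing $1$, so it is faithfully flat. In $W(C)$ we have $w=F^iu$, where $u=(u_0,u_1,\dots)$. Hence $r\otimes V^iw=r\otimes p^iu=0$ in $P(C)$.
\end{proof}

\begin{remark}
If $p\fR=0$, then the proposition gives $\sR(A)=\fR\otimes_kA$. Thus the two definitions of $\sR$ agree when both apply.
\end{remark}

\begin{corollary}\label{prop}
In both cases (I) and (II), the following hold.
\begin{enumerate}
\item[(i)] As a functor to sets, $\sR$ is represented by an affine space over $k$.
\item[(ii)] There are natural surjective ring homomorphisms $\sR(A)\to A$ with nilpotent kernels.
\item[(iii)] Each $f\in A$ has a lift $\tilde f\in\sR(A)$ such that $\sR(A_f)=\sR(A)_{\tilde f}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (I) is clear. In case (II), assertions (i) and (iii) follow from the proposition and \eqref{wloc}, with $\tilde f=1\otimes[f]$. The kernel of the surjection $P(A)\to k\otimes_{W(k)}A=A$ is generated by $\fM$ and $VW(A)$. It contains $J(A)$, since the generators \eqref{rel} with $i=0$ are zero. Its square lies in the nilpotent ideal $\fM P(A)$ by \eqref{vf}, since $p\in\fM$. This proves (ii).
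\end{proof}

\begin{proposition}\label{bc}
Let $\fR'/\fR$ be an extension and let $\sR'$ be the Greenberg algebra of $\fR'$. There is a canonical isomorphism of $\fR'$-algebras, natural in the $k$-algebra $A$,
\[
\fR'\otimes_\fR\sR(A)=\sR'(A\otimes_kk').
\]
\end{proposition}
\begin{proof}
In case (I), both sides equal $\fR'\otimes_kA$. In case (II), set $A'=A\otimes_kk'$ and let $P'$ and $J'$ be the analogs of $P$ and $J$ for $\fR'$. By Lemma \ref{witt},
\[
P'(A')=\fR'\otimes_{W(k')}W(A')=\fR'\otimes_{W(k)}W(A)=\fR'\otimes_\fR P(A).
\]
Since $\fR'$ is free over $\fR$, the $p^i$-torsion ideal of $\fR'$ is generated by that of $\fR$. By the same lemma, $V^iW(A')$ is generated by $V^iW(A)$. Hence $J(A)$ generates the ideal $J'(A')$. Now pass to the quotients and apply Proposition \ref{pres}.
\end{proof}

\section{The Greenberg functor}\label{gf}

For a $k$-scheme $Y$, let $h^\fR(Y)$ be the topological space of $Y$ equipped with the sheaf of $\fR$-algebras $U\mapsto\Hom_k(U,\sR)$.

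\begin{proposition-definition}\label{gr}
The ringed space $h^\fR(Y)$ is an $\fR$-scheme. If $X$ is any $\fR$-scheme, then $Y\mapsto\Hom_\fR(h^\fR(Y),X)$ is represented by a $k$-scheme $\Gr^\fR(X)$, the \emph{Greenberg realization} of $X$. Naturally in $X$ and in the $k$-algebra $A$, we have
\begin{equation}\label{pts}
\Gr^\fR(X)(A)=X(\sR(A)).
\end{equation}
\end{proposition-definition}
\begin{proof}
Corollary \ref{prop}(ii) identifies the spaces $\Spec A$ and $\Spec\sR(A)$, with $D(f)$ corresponding to $D(\tilde f)$. By Corollary \ref{prop}(iii), the structure sheaves of $h^\fR(\Spec A)$ and $\Spec\sR(A)$ agree on this basis of open sets. Hence $h^\fR(\Spec A)=\Spec\sR(A)$, naturally in $A$. By its definition, $h^\fR$ commutes with restriction to open subsets. Thus $h^\fR(Y)$ is a scheme, and the functor in the statement is a Zariski sheaf whose value on $\Spec A$ is $X(\sR(A))$. By Corollary \ref{prop}, we may apply Proposition \ref{rep} with $\Lambda=L=k$, $B=\fR$, $E=\sR$ and $\gamma=1$. For $\gamma=1$, the condition on $X$ is automatic.
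\end{proof}

For $R$ as in the Introduction, $\Gr_n^R$ is by definition the functor $\Gr^{R_n}$.

\section{Weil restriction and the Greenberg functor}\label{wr}

\begin{theorem}\label{main}
Let $\fR'/\fR$ be an extension with residue field extension $k'/k$, and let $Z$ be an admissible $\fR'$-scheme. Then $\Res_{\fR'/\fR}(Z)$ and $\Res_{k'/k}(\Gr^{\fR'}(Z))$ exist, and there is a canonical isomorphism of $k$-schemes, natural in $Z$,
\[
\Res_{k'/k}\big(\Gr^{\fR'}(Z)\big)=\Gr^\fR\big(\Res_{\fR'/\fR}(Z)\big).
\]
\end{theorem}
\begin{proof}
The scheme $X=\Res_{\fR'/\fR}(Z)$ exists by Corollary \ref{res}. By \eqref{pts} and Proposition \ref{bc} there are bijections, natural in $Z$ and in the $k$-algebra $A$,
\begin{align*}
\Gr^\fR(X)(A)&=X(\sR(A))=Z\big(\fR'\otimes_\fR\sR(A)\big)\\
&=Z\big(\sR'(A\otimes_kk')\big)=\Gr^{\fR'}(Z)(A\otimes_kk').
\end{align*}
Thus $\Gr^\fR(X)$ represents the functor that defines $\Res_{k'/k}(\Gr^{\fR'}(Z))$. This proves both the existence of the latter and the formula.
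\end{proof}

By Example \ref{trunc}, the theorem contains \cite[Theorem 13.3]{bga}:

\begin{corollary}\label{dvr}
Let $R'/R$ be a finite extension of complete discrete valuation rings, with ramification index $e$ and residue field extension $k'/k$, where $k$ is perfect if $R$ has unequal characteristics. For every $n\geq1$ and every $R'_{ne}$-scheme $Z$ admissible relative to $R'_{ne}/R_n$, both Weil restrictions below exist and
\[
\Res_{k'/k}\big(\Gr_{ne}^{R'}(Z)\big)=\Gr_n^R\big(\Res_{R'_{ne}/R_n}(Z)\big).
\]
\end{corollary}

\begin{remarks}\label{last}\leavevmode
\begin{enumerate}
\item[(a)] Admissibility was used only to produce $\Res_{\fR'/\fR}(Z)$. The theorem therefore holds whenever this scheme exists.
\item[(b)] The convention on coefficient fields in Example \ref{trunc} is needed for the statement itself. Let $k=\mathbb F_p(u)$, $R=R'=k[[t]]$ and $Z=\Spec R_2[x]/(x^p-u)$. Give $R$ its usual coefficient field and $R'$ the one defined by $u\mapsto u+t$. Then $\Gr_2^R(Z)(A)$ and $\Gr_2^{R'}(Z)(A)$ are the sets of solutions in $A[t]/(t^2)$ of $x^p=u$ and $x^p=u-t$, respectively. The first equation has a solution for $A=k(u^{1/p})$. The second has none for $A\neq0$, since every $p$-th power lies in $A$. So the formula fails for incompatible coefficient fields.
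\end{enumerate}
\end{remarks}

\end{document}
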